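\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\renewcommand{\div}{\operatorname{div}}
\newcommand{\ric}{\operatorname{Ric}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}

\begin{document}

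\title[$L^p$ Positivity Preserving below the exponent one]{$L^{p}$ Positivity Preserving below the exponent one and the collapse of complete manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a complete Riemannian manifold is $L^p$-positivity preserving for every finite $p>2\beta/(\beta+\sqrt{\beta^2+4})$, where $\beta\in[0,\infty]$ is the largest exponential rate at which the manifold collapses along a divergent curve. The case $\beta=\infty$ is the range $p>1$ of S. Pigola and G. Veronelli, which settled the Braverman--Milatovic--Shubin conjecture. No curvature assumption is made, the bound is attained for every $\beta$, and the borderline is governed by a sharp integral test. For example, a complete hyperbolic surface with a cusp has the property exactly when $p\ge(\sqrt5-1)/2$. The proof combines a global smoothing of distributional subsolutions with an estimate of their growth along gradient lines.
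\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Basic notation}

Throughout, $(M,g)$ is a connected Riemannian manifold without boundary, of dimension $n\ge2$. We write $|A|$ for the Riemannian measure of a set $A$, $B_R(x)$ for the open metric balls, and $r(x)=\dist(x,o)$ for the distance from a fixed origin. We put $\Delta=\div\nabla$ and
\[
\CL=\Delta-1 .
\]
A {\it subsolution} is a function $u\in L^1_{loc}(M)$ such that $\int_M u\,\CL\vp\ge0$ for all $0\le\vp\in C_c^\infty(M)$. A {\it divergent curve} is a smooth curve $\gamma:[0,\infty)\to M$, parametrized by arc length, which eventually leaves each compact set. The letters $c,C$ denote positive constants that may change from line to line, and $A\asymp B$ means $cA\le B\le CA$.

\subsection{The range of exponents in the BMS conjecture}

The following notion is due to B. G\"uneysu, \cite{Gu}, for $p\ge1$. It makes equally good sense for $p<1$, once local integrability is required.

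\begin{definition}
Let $0<p<\infty$. We call $(M,g)$ $L^p$-Positivity Preserving ($L^p$-PP) if
\[
\begin{cases}
(-\Delta+1)u\ge0\ \text{ in the sense of distributions}\\
u\in L^1_{loc}(M),\quad \int_M|u|^p<\infty
\end{cases}
\Longrightarrow\quad u\ge0\ \text{ a.e.}
\]
\end{definition}

M. Braverman, O. Milatovic and M. Shubin conjectured in \cite{BMS} that complete manifolds are $L^2$-PP. The present state of the problem for complete manifolds is as follows.
\begin{itemize}
\item S. Pigola and G. Veronelli, \cite{PV}, proved $L^p$-PP for all $1<p<\infty$, by extending Yau's Liouville theorem \cite{Ya} to distributions. See \cite{PVV,BLV} for incomplete manifolds, \cite{GPSV} for non-smooth spaces, and \cite{ACR,BFP} for functions with growing $L^p$ norm, again with $p>1$.
\item For $p=1$ the property holds if $\ric\ge-C(1+r^2)$, up to logarithmic factors; see \cite{MV,BFP}, and \cite{Li} for the corresponding Liouville theorem. A. Bisterzo and L. Marini, \cite{BM}, showed that it fails in general. They also identified the case $p=\infty$ with stochastic completeness.
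\item For $p<1$, the results we know of come from the Liouville theorems of P. Li and R. Schoen, \cite{LS}. These cover Cartan--Hadamard manifolds, manifolds with $\ric\ge-\delta(n)r^{-2}$ at infinity, and manifolds whose Ricci curvature and unit ball volumes are bounded below.
\end{itemize}

Below the exponent one, the route through the Liouville property is too restrictive. A hyperbolic cusp of finite volume carries a nonconstant subharmonic function $u\ge0$ which lies in $L^p$ for every $p<1$. We shall see that Positivity Preserving nevertheless survives there, down to an explicit exponent.

\subsection{Main results}

We measure collapse by a local Faber--Krahn constant. For $f\not\equiv0$ let $\CR(f)=\int|\nabla f|^2/\int f^2$.

\begin{definition}
Let $(M,g)$ be complete. The effective volume at $x\in M$ is
\[
\CV(x)=\sup_{0<\rho\le1}\CV(x,\rho),\qquad
\CV(x,\rho)=\inf_f\ |\{f\ne0\}|\,\big(1+\rho^2\CR(f)\big)^n,
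\]
where $f\not\equiv0$ ranges over the Lipschitz functions with compact support in $B_\rho(x)$. The collapsing rate of $M$ is
\[
\beta(M)=\sup_{\gamma\ \mathrm{divergent}}\ \liminf_{s\to\infty}\frac1s\log_+\frac1{\CV(\gamma(s))}\ \in[0,\infty],
\]
with $\beta(M)=0$ if $M$ is compact.
\end{definition}

If $\ric$ is bounded below, then simply $\CV(x)\asymp|B_1(x)|$. On any complete manifold, $\CV$ is bounded below in terms of the injectivity radius; see Lemma \ref{lem:V}. For $0<p<1$ and $0\le b<\infty$ set
\[
b_p=\frac p{\sqrt{1-p}},\qquad \theta_p=\frac{2-2p}{2-p},\qquad P(b)=\frac{2b}{b+\sqrt{b^2+4}},\qquad P(\infty)=1 .
\]
The increasing function $P$ is the inverse of $p\mapsto b_p$.

\begin{theorem}\label{th:main}
Every complete Riemannian manifold is $L^p$-PP for all
\[
P(\beta(M))<p<\infty .
\]
More precisely, suppose that $M$ is complete and is not $L^p$-PP for some $0<p<\infty$. Then $p\le1$ and there is a divergent curve $\gamma$ with the following property.
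\begin{enumerate}
\item[a)] If $p<1$, then $\CV(\gamma(s))=o(e^{-b_ps})$ as $s\to\infty$. Moreover,
\[
\sum_k\big(e^{b_ps_k}\,\CV(\gamma(s_k))\big)^{\theta_p}<\infty
\]
whenever the balls $B_1(\gamma(s_k))$ are pairwise disjoint.
\item[b)] If $p=1$, then $\CV(\gamma(s))\le e^{-\tau(s)}$ for large $s$, where $\tau$ is positive, increasing and $\int_1^\infty s\,ds/\tau(s)<\infty$.
\end{enumerate}
\end{theorem}

Since $P\le1$, this contains the main theorem of \cite{PV}, of which we obtain an independent proof. The range is strictly larger whenever $\beta(M)<\infty$. Note also that a manifold may collapse as fast as it likes on a sequence of separate bounded regions: only collapse along a whole curve matters.

Neither the constants $b_p,\theta_p$ nor the integral condition in b) can be improved.

\begin{theorem}\label{th:sharp}
Let $n\ge2$, $0<p\le1$, and let $\psi:[0,\infty)\to(0,\infty)$ be nondecreasing. If $p<1$, assume that $\psi(t)-b_pt$ is nondecreasing too. The following are equivalent.
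\begin{enumerate}
\item[i)] Every complete $n$-manifold such that $\CV(x)\ge c\,e^{-\psi(r(x))}$ for some $c>0$ is $L^p$-PP.
\item[ii)] $\displaystyle\int_0^\infty e^{-\theta_p(\psi(t)-b_pt)}\,dt=\infty$ if $p<1$, and $\displaystyle\int_0^\infty\frac{t\,dt}{\psi(t)}=\infty$ if $p=1$.
\end{enumerate}
\end{theorem}

Here are some consequences in terms of classical invariants.

\begin{corollary}\label{cor:geom}
Let $(M,g)$ be complete and $0<p<\infty$.
\begin{enumerate}
\item[a)] If $\ric\ge-(n-1)\kappa^2$ outside a compact set, $\kappa>0$, then $M$ is $L^p$-PP for all $p\ge P((n-1)\kappa)$.
\item[b)] If, in addition, $M$ has an end $([0,\infty)\times N,\,dt^2+e^{-2\kappa t}g_N)$ with $N$ closed, then $\beta(M)=(n-1)\kappa$ and $M$ is not $L^p$-PP for any $p<P((n-1)\kappa)$.
\item[c)] If $\inj(x)\ge e^{-o(r(x))}$ as $x\to\infty$, then $M$ is $L^p$-PP for all $p$.
\item[d)] A complete hyperbolic surface is $L^p$-PP if and only if it has no cusps or $p\ge(\sqrt5-1)/2$.
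\end{enumerate}
\end{corollary}

\begin{remark}
By a) and b) and rescaling, on a noncompact hyperbolic $n$-manifold of finite volume the operator $-\Delta+\lambda$, $\lambda>0$, preserves positivity in $L^p$ if and only if $\lambda\ge(n-1)^2(1-p)/p^2$. For $1<p<\infty$, in contrast, the property never depends on $\lambda>0$, \cite{BLV}.
\end{remark}

Thus $P(\beta)$ is the best possible bound in terms of $\beta$. It is not the exact threshold of every single manifold; see Remark \ref{rem:strict}. In Section \ref{sec:green} we give a necessary and sufficient integral test for an individual manifold with Ricci curvature bounded below and ends of bounded width. For an arbitrary manifold we have an exact criterion only in terms of cut-off functions (Appendix \ref{app}), and not a geometric one.

\section{Global smoothing of distributional subsolutions}\label{sec:smooth}

We are going to follow gradient lines out to infinity, so we need subsolutions which are smooth on all of $M$. The use of the Green function as a mollifier comes from \cite{BL,PV,BM,PVV}, where it yields approximations on relatively compact domains, or globally under an extra assumption. Applying it to the pieces of the measure $\CL u$ gives a global statement in full generality.

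\begin{theorem}\label{th:smooth}
Let $(M,g)$ be any Riemannian manifold, $0<p<\infty$, and let $u\in L^p(M)$ be a subsolution. Then there is a smooth subsolution $\tilde u\in L^p(M)$ with $\tilde u\ge u$ a.e.
\end{theorem}

\begin{proof}
Fix a smooth concave function $\Phi$ with $\Phi(t)=t$ for $t\le1$ and $\Phi$ constant for $t\ge2$. Put $\Phi_N(t)=N\Phi(t/N)$. Wherever $h>0$ solves $\CL h=0$, concavity gives
\begin{equation}\label{eq:Phi}
\CL\Phi_N(h)=\Phi_N''(h)|\nabla h|^2+h\Phi_N'(h)-\Phi_N(h)\le0 .
\end{equation}

The distribution $\mu=\CL u$ is a nonnegative Radon measure. Take a locally finite cover of $M$ by smooth coordinate balls $U_j\Subset M$ and a partition of unity $\eta_j\in C_c^\infty(U_j)$. Put $\mu_j=\eta_j\mu$, and let $K_j\subset U_j$ be a compact neighborhood of $\supp\eta_j$. Let $G_j$ be the Dirichlet Green function of $-\CL$ in $U_j$, and define
\[
h_{j,N}(x)=\int\big(G_j(x,y)-\Phi_N(G_j(x,y))\big)\,d\mu_j(y).
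\]
The integrand lies between $0$ and $G_j$, and vanishes where $G_j\le N$. Since $G_j$ is bounded on $(U_j\setminus K_j)\times\supp\eta_j$, the function $h_{j,N}$ is supported in $K_j$ for large $N$. We extend it by zero.

Let $q_j=\int_{U_j}G_j(\cdot,y)\,d\mu(y)\in L^1(U_j)$. Then $\CL(u+q_j)=0$ in $U_j$, so $u+q_j$ is smooth there and $q_j\in L^p(K_j)$. We have $0\le h_{j,N}\le q_j$, and $h_{j,N}\to0$ as $N\to\infty$ wherever $q_j$ is finite. By dominated convergence, we can choose $N=N_j$ so large that the functions $h_j=h_{j,N_j}$ satisfy $\sum_jh_j\in L^p(M)$.

As $n\ge2$, the kernel $G_j$ tends to $+\infty$ at the diagonal. Hence $\Phi_N(G_j)$ is constant near the diagonal and smooth on $U_j\times U_j$. By \eqref{eq:Phi},
\[
\CL h_j=-\mu_j+f_j,\qquad f_j=-\int\CL_x\Phi_{N_j}(G_j(\cdot,y))\,d\mu_j(y)\ge0 .
\]
The function $f_j$ is smooth and is supported in $K_j$, because $h_j$ and $\mu_j$ are. Therefore $\tilde u=u+\sum_jh_j$ solves $\CL\tilde u=\sum_jf_j\ge0$, and it is smooth by elliptic regularity.
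\end{proof}

Fix once and for all a smooth function $\Psi$ with $\Psi=0$ on $(-\infty,0]$, $\Psi''>0$ on $(0,\infty)$ and $\Psi'\le1$. If $w$ is smooth and $\Delta w\ge w$, then
\begin{equation}\label{eq:Psi}
0\le\Psi(w)\le w_+,\qquad \CL\Psi(w)\ge w\Psi'(w)-\Psi(w)\ge0,
\end{equation}
and the last inequality is strict where $w>0$.

\begin{corollary}\label{cor:obs}
$M$ fails to be $L^p$-PP if and only if there is a smooth function $0\le v\in L^p(M)$, $v\not\equiv0$, with $\CL v\ge0$ on $M$ and $\CL v>0$ on $\{v>0\}$.
\end{corollary}

\begin{proof}
If such a $v$ exists, then $-v$ violates $L^p$-PP. Conversely, if $u$ violates $L^p$-PP, apply Theorem \ref{th:smooth} to $-u$ and compose the result with $\Psi$.
\end{proof}

We call such a function $v$ an {\it $L^p$-obstruction}.

\section{Growth of subsolutions along gradient lines}\label{sec:flow}

The gradient flow of a subsolution expands volume, so an integral bound on $M$ gives an integral bound on almost every flow line. The idea is in the tradition of the Green lines of \cite{BC} and of the growth estimates for plane subharmonic functions along paths in \cite{LRW}.

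\begin{proposition}\label{prop:curve}
Let $(M,g)$ be complete and let $v$ be an $L^p$-obstruction, $0<p<\infty$. After multiplying $v$ by a positive constant, there is a divergent curve $\gamma$ in $\{v>0\}$ such that $\tau(s)=\log v(\gamma(s))$ satisfies $\tau(0)=0$, $\tau'>0$ and
\begin{equation}\label{eq:action}
\int_0^\infty e^{(p-1)\tau+E}\,E'\,ds<\infty,\qquad\text{where }\ E(s)=\int_0^s\frac{d\sigma}{\tau'(\sigma)} .
\end{equation}
\end{proposition}

\begin{proof}
Since $\Delta v>0$ on $\{v>0\}$, there is a point where $v>0$ and $\nabla v\ne0$. Normalize $v$ to be $1$ there. Then $\Sigma=\{v=1,\ \nabla v\ne0\}$ is a nonempty hypersurface. Let $F_t$ be the flow of $\nabla v$, and let $[0,T(y))$ be its maximal forward interval of existence at $y\in\Sigma$.

Along these orbits $v$ is strictly increasing, so each of them meets $\Sigma$ only once. Hence $(y,t)\mapsto F_t(y)$ is injective on the open set $\{y\in\Sigma,\ 0<t<T(y)\}$. By Liouville's formula its Jacobian is
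\[
|\nabla v(y)|\exp\int_0^t\Delta v(F_\sigma y)\,d\sigma\ \ge\ |\nabla v(y)|\exp\int_0^t v(F_\sigma y)\,d\sigma .
\]
Change variables in $\int_Mv^p<\infty$ and apply Tonelli's theorem. We find $y\in\Sigma$ such that
\begin{equation}\label{eq:orbit}
\int_0^{T(y)}v(F_ty)^p\,\exp\Big(\int_0^tv(F_\sigma y)\,d\sigma\Big)\,dt<\infty .
\end{equation}
The integrand is at least $1$, so $T(y)<\infty$. The orbit therefore leaves each compact set, and by completeness it has infinite length. Let $\gamma$ be its parametrization by arc length. Then $ds=|\nabla v|\,dt$ and $\tau'=|\nabla v|/v$, so that $v\,dt=ds/\tau'=dE$. In these variables \eqref{eq:orbit} is \eqref{eq:action}.
\end{proof}

\section{Effective volume and a mean value inequality}\label{sec:mv}

The next lemma converts the growth of $v$ into collapse of $M$. It is a variant of the mean value inequality under a Faber--Krahn condition, \cite{Gr}, with the exponent lowered as in \cite{LS}. We include the proof because we need the exact dependence on $\CV$.

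\begin{lemma}\label{lem:mv}
Let $(M,g)$ be complete, $0<p\le1$, and let $v\ge0$ be smooth and subharmonic. Then
\[
\CV(x)\,v(x)^p\le C(n,p)\int_{B_1(x)}v^p\qquad\text{for all }x\in M .
\]
\end{lemma}

\begin{proof}
Fix $0<\rho\le1$. We may assume that $v(x)>0$ and $V:=\CV(x,\rho)>0$. Write $B^\sigma=B_{\sigma\rho}(x)$. By the definition of $V$, Lipschitz functions with compact support in $B^1$ satisfy
\begin{equation}\label{eq:FK}
\int f^2\le\Big(\frac{|\{f\ne0\}|}V\Big)^{1/n}\int\big(f^2+\rho^2|\nabla f|^2\big).
\end{equation}
Let $0<\sigma<\sigma+\delta\le1$ and $k>0$, and put
\[
\sigma_j=\sigma+2^{-j}\delta,\qquad k_j=(1-2^{-j})k,\qquad A_j=\int_{B^{\sigma_j}}(v-k_j)_+^2 .
\]
Choose a cut-off $0\le\eta\le1$ with compact support in $B^{\sigma_j}$, equal to $1$ on $B^{\sigma_{j+1}}$, and with $\rho|\nabla\eta|\le2^{j+2}/\delta$. Let $f=\eta\,(v-k_{j+1})_+$. Testing $\Delta v\ge0$ with $\eta f$ gives $\int|\nabla f|^2\le\int(v-k_{j+1})_+^2|\nabla\eta|^2$. Also, $|\{f\ne0\}|\le4^{j+1}A_j/k^2$. Hence \eqref{eq:FK} yields
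\[
A_{j+1}\le C\,16^j\,\delta^{-2}\Big(\frac{A_j}{k^2V}\Big)^{1/n}A_j .
\]
By induction, $A_j\to0$ geometrically if $A_0\le c(n)\delta^{2n}k^2V$. This proves
\[
\sup_{B^\sigma}v^2\le\frac{C}{\delta^{2n}V}\int_{B^{\sigma+\delta}}v^2 .
\]
Now let $m_i$ be the supremum of $v$ on $B^\sigma$ for $\sigma=1-2^{-i-1}$, and let $I=\int_{B^1}v^p$. The last inequality gives
\[
\log m_i\le\tfrac12\log\big(C4^{ni}I/V\big)+\big(1-\tfrac p2\big)\log m_{i+1}.
\]
The sequence $\log m_i$ is bounded, so iteration yields $\log m_0\le\frac1p\log(I/V)+C(n,p)$. It remains to take the supremum over $\rho$.
\end{proof}

\begin{lemma}\label{lem:V}
Let $(M,g)$ be complete.
\begin{enumerate}
\item[a)] If $\ric\ge-K$, then $\CV(x)\asymp|B_1(x)|$, with constants depending on $n,K$.
\item[b)] If $\ric\ge-(n-1)\kappa^2$ outside a compact set, $\kappa>0$, then $\CV(x)\ge c\,e^{-(n-1)\kappa r(x)}$.
\item[c)] If $0<\rho\le1$ and $\inj\ge2\rho$ on $B_\rho(x)$, then $\CV(x)\ge c(n)\rho^n$.
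\end{enumerate}
\end{lemma}

\begin{proof}
a) Let $m=\max(n,3)$. By L. Saloff-Coste, \cite[Theorem 3.1]{SC}, functions with compact support in $B_1(x)$ satisfy
\[
\|f\|_{2m/(m-2)}^2\le C(n,K)\,|B_1(x)|^{-2/m}\int\big(f^2+|\nabla f|^2\big).
\]
H\"older's inequality gives $|B_1(x)|\le C|\{f\ne0\}|(1+\CR(f))^{m/2}$. As $m/2\le n$, this is the lower bound. For the upper bound, use $f=(\rho/2-\dist(x,\cdot))_+$ and local volume doubling.

b) Suppose that the curvature bound holds outside $B_R(o)$, and that $\ric\ge-(n-1)\kappa_1^2$ everywhere. Let $r=r(x)>R+1$. The ball $B_{r-R}(x)$ does not meet $B_R(o)$. So we can compare volumes about $x$ with the $C^1$ solution of
\[
\sigma''=k^2\sigma,\quad \sigma(0)=0,\quad \sigma'(0)=1,\qquad k=\kappa\ \text{ on }[0,r-R],\quad k=\kappa_1\ \text{ afterwards}.
\]
We have $\sigma(s)\le Ce^{\kappa s}$ on $[0,r+1]$, with $C$ independent of $x$. By the Bishop--Gromov inequality,
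\[
|B_1(o)|\le|B_{r+1}(x)|\le C|B_1(x)|\int_0^{r+1}\sigma^{n-1}\le Ce^{(n-1)\kappa r}|B_1(x)| .
\]
The case $r\le R+1$ follows from compactness, and we conclude by a).

c) In a smooth domain $U\Subset B_\rho(x)$, each geodesic is minimizing until it first meets $\partial U$. For such domains, C. Croke, \cite[Theorem 11]{Cr}, proved that the area of $\partial U$ is at least $c(n)|U|^{(n-1)/n}$. Apply the resulting $L^1$ Sobolev inequality to $f^2$ and use H\"older's inequality. This gives $|\{f\ne0\}|\,\CR(f)^{n/2}\ge c(n)$, and so $\CV(x,\rho)\ge c(n)\rho^n$.
\end{proof}

\section{$L^p$-Positivity Preserving from non-collapsing}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{th:main}]
Suppose that $M$ is not $L^p$-PP. Let $v$ be an $L^p$-obstruction, and let $\gamma,\tau,E$ be as in Proposition \ref{prop:curve}. We shall use repeatedly that $E'\tau'=1$.

If $p>1$, then
\[
2\le e^{(p-1)\tau}E'+e^{-(p-1)\tau}\tau' .
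\]
The first term on the right is integrable on $[0,\infty)$ by \eqref{eq:action}, and the second has integral at most $1/(p-1)$. This is absurd, so $p\le1$. By Lemma \ref{lem:mv},
\begin{equation}\label{eq:Vgamma}
\CV(\gamma(s))\le C\,m(s)\,e^{-p\tau(s)},\qquad m(s):=\int_{B_1(\gamma(s))}v^p .
\end{equation}
Since $\gamma$ is divergent and $v\in L^p(M)$, we have $m(s)\to0$.

\smallskip
{\it The case $p=1$.} By \eqref{eq:Vgamma}, $\CV(\gamma(s))\le e^{-\tau(s)}$ for large $s$. By \eqref{eq:action}, $E$ is bounded. The Cauchy--Schwarz inequality on $[2^j,2^{j+1}]$ gives $4^j\le\tau(2^{j+1})\,(E(2^{j+1})-E(2^j))$. Hence
\[
\int_{2^{j+1}}^{2^{j+2}}\frac{s\,ds}{\tau(s)}\le\frac{6\cdot4^j}{\tau(2^{j+1})}\le6\big(E(2^{j+1})-E(2^j)\big),
\]
and summing over $j$ proves b).

\smallskip
{\it The case $p<1$.} Put $\alpha=\sqrt{1-p}$ and $f=e^{E-\alpha^2\tau}$, so that $f(0)=1$. Condition \eqref{eq:action} says that $\int_0^\infty fE'<\infty$. From $f'=fE'-\alpha^2f\tau'$ we get
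\[
\alpha^2\int_0^sf\tau'=\int_0^sfE'+1-f(s)\le C .
\]
Thus $f\,(E'+\alpha^2\tau')$ is integrable. On the other hand,
\begin{equation}\label{eq:amgm}
E'+\alpha^2\tau'\ge2\alpha .
\end{equation}
It follows that both $f$ and $f'$ belong to $L^1(0,\infty)$. In particular $f(s)\to0$.

Integrating \eqref{eq:amgm} gives $2\alpha s\le E+\alpha^2\tau$, that is, $e^{2\alpha s-2\alpha^2\tau}\le f$. Raise this to the power $p/(2\alpha^2)$ and use \eqref{eq:Vgamma}. Since $b_p=p/\alpha$, we obtain
\[
e^{b_ps}\,\CV(\gamma(s))\le C\,m(s)\,f(s)^{p/(2-2p)}\longrightarrow0 .
\]
The exponent $\theta_p$ satisfies $\theta_p\,p/(2-2p)=1-\theta_p$. Therefore
\[
\big(e^{b_ps}\,\CV(\gamma(s))\big)^{\theta_p}\le C\,m(s)^{\theta_p}f(s)^{1-\theta_p}\le C\big(m(s)+f(s)\big).
\]
If the balls $B_1(\gamma(s_k))$ are disjoint, then $\sum_km(s_k)\le\int_Mv^p$. Moreover $|s_j-s_k|\ge1$ for $j\ne k$, so that
\[
\sum_kf(s_k)\le\sum_k\int_{s_k}^{s_k+1}\big(f+|f'|\big)<\infty .
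\]
This proves a).

\smallskip
Finally, a) gives $\beta(M)\ge b_p$. In case b) we have $\tau(s)/s^2\to\infty$, so $\beta(M)=\infty$. In both cases $p\le P(\beta(M))$, which is the first assertion of the theorem.
\end{proof}

\begin{remark}
The constant $b_p$ is related to the optimal growth rate $e^{2\sqrt{q-1}\,R}$ of $\int_{B_R}v^q$ found in \cite{ACR}. Taking $q=2-p$ there and using Lemma \ref{lem:mv} leads to a radial form of the bound, away from the borderline. The gradient lines localize the collapse to a single curve and reach the borderline.
\end{remark}

\section{Sharpness and geometric consequences}\label{sec:sharp}

The estimates of the previous section are essentially equalities on suitable warped products. Let $\tau$ be smooth on $[1,\infty)$ with $\tau'>0$, and set
\begin{equation}\label{eq:S}
E(t)=\int_1^t\frac{d\sigma}{\tau'(\sigma)},\qquad S=\frac{e^{E-\tau}}{\tau'} .
\end{equation}
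Extend $S$ to a smooth, even, positive function on $\rr$. Consider the complete manifold
\[
M_\tau=\big(\rr\times\mathbb T^{n-1},\ dt^2+S(t)^{2/(n-1)}g_{flat}\big),
\]
with origin in the slice $t=0$, so that $r\ge|t|$. On functions of $t$ we have $\Delta v=S^{-1}(Sv')'$. The function $v=e^\tau$ satisfies $Sv'=e^E$, hence $\Delta v=v$ for $t\ge1$. By \eqref{eq:Psi}, the function $\Psi(v-v(1))$, extended by zero to $\{t<1\}$, is a subsolution. Thus
\begin{equation}\label{eq:fail}
\int_1^\infty e^{p\tau}S\,dt<\infty\quad\Longrightarrow\quad M_\tau\text{ is not }L^p\text{-PP}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:sharp}]
{\it ii) implies i).} Suppose that $M$ is not $L^p$-PP, let $\gamma$ be given by Theorem \ref{th:main}, and put $r_0=r(\gamma(0))$. If $p<1$, choose for each large integer $k$ a time $s_k$ with $r(\gamma(s_k))=2k$. The corresponding unit balls are disjoint and $s_k\ge2k-r_0$. So $\sum_ke^{-\theta_p(\psi(2k)-2kb_p)}<\infty$, and by monotonicity the integral in ii) converges. If $p=1$, then $c\,e^{-\psi(s+r_0)}\le e^{-\tau(s)}$ for large $s$. Hence $\psi(s+r_0)\ge\tau(s)/2$ eventually, and again the integral converges.

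\smallskip
{\it i) implies ii).} Suppose that the integrand in ii), call it $h$, is integrable. We regularize it by setting
\[
H(t)=\int_0^\infty\frac{\sigma\,h(\sigma)}{(t+\sigma)^2}\,d\sigma,\qquad t>0 .
\]
The function $H$ is smooth and decreasing, and
\[
\int_0^\infty H=\int_0^\infty h,\qquad |H^{(j)}(t)|\le(j+1)!\,t^{-j}H(t).
\]

Let $p<1$ and $\alpha=\sqrt{1-p}$. Here $h$ is nonincreasing, so integrating over $0<\sigma<t$ gives $H\ge h/8$. Choose
\[
\tau=\frac t\alpha-\frac{\log H}{2\alpha^2}.
\]
Then $\tau'=\alpha^{-1}+\ve$ with $0\le\ve\le C/t$. Thus $1/\tau'=\alpha-\alpha^2\ve+O(t^{-2})$, and $E=\alpha t+\frac12\log H+O(1)$. Substituting in \eqref{eq:S}, we find
\[
S\asymp e^{-b_pt}H^{1/\theta_p}\ge c\,e^{-\psi(t)},\qquad e^{p\tau}S\asymp H .
\]
By \eqref{eq:fail}, $M_\tau$ is not $L^p$-PP.

The first two derivatives of $\log S$ are bounded, so $M_\tau$ has bounded curvature. Its slices have bounded diameter, so a ball of fixed radius about $x$ contains the slab $\{|t-t(x)|<1\}$. By doubling and Lemma \ref{lem:V}\,a), $\CV(x)\ge c\,S(t(x))\ge c\,e^{-\psi(r(x))}$. Hence i) fails.

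Let $p=1$. Now $h(\sigma)=\sigma/\psi(\sigma)$, and integrating over $0<\sigma<t/2$ gives $H(t)\ge t/(54\,\psi(t/2))$. Choose
\[
\tau(t)=\delta\int_1^t\frac{d\sigma}{H(\sigma)},\qquad \delta=\frac1{55(n+1)} .
\]
Then $E$ is bounded and $e^\tau S\asymp H$, so $M_\tau$ is not $L^1$-PP. Moreover $\tau(t)\le\delta t/H(t)\le54\,\delta\,\psi(t/2)$, and therefore
\[
S(t)\ge c\,e^{-55\delta\psi(t/2)}\qquad\text{for }t\ge1 .
\]
The function $S$ is bounded, and after multiplying it by a constant we may assume $S\le1$. Let $S_0$ be its minimum on the slab $\{|t-t(x)|\le1\}$, which contains $B_1(x)$. For $f$ supported in this slab, each of the quantities $|\{f\ne0\}|$ and $1+\CR(f)$ is at least $S_0$ times its value in the flat metric $dt^2+g_{flat}$. The Sobolev inequality on the flat slab then gives
\[
\CV(x)\ge\CV(x,1)\ge c\,S_0^{\,n+1}\ge c\,e^{-\psi(|t(x)|)}\ge c\,e^{-\psi(r(x))}.
\]
So i) fails in this case as well.
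\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:geom}]
a) Put $b=(n-1)\kappa$. By Lemma \ref{lem:V}\,b), $\CV(\gamma(s))\ge c\,e^{-bs}$ along each divergent curve, with $c$ depending on the curve. This excludes case b) of Theorem \ref{th:main}, and it excludes case a) when $b\le b_p$.

b) We have just seen that $\beta(M)\le b$. On the cusp $\CV\le Ce^{-bt}$ by Lemma \ref{lem:V}\,a), so equality holds. Let $a=(b+\sqrt{b^2+4})/2$. Then $a^2-ab=1$, so that $\Delta e^{at}=e^{at}$ on the cusp. The function $\Psi(e^{at}-1)$, extended by zero, is an $L^p$-obstruction as soon as $p<b/a=P(b)$.

c) Lemma \ref{lem:V}\,c) gives $\beta(M)=0$.

d) If there is a cusp, apply a) and b), noting that $P(1)=(\sqrt5-1)/2$. If there is none, then for small $\ve$ each component of the thin part $\{\inj<\ve\}$ is a relatively compact collar, \cite[Chapter D]{BP}. A divergent curve therefore returns to the thick part at arbitrarily large times. There $\CV\ge c$ by Lemma \ref{lem:V}\,a), so $\beta(M)=0$.
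\end{proof}

\section{An exact test in terms of the Green function}\label{sec:green}

In this section $M$ is complete and noncompact, with $\ric\ge-K$. Let $G(x,y)$ be the minimal positive Green function of $-\CL$, and write
\[
G(x)=G(o,x),\qquad V(x)=|B_1(x)| .
\]
By an {\it end} we mean an unbounded component of $M\setminus\overline{B_R(o)}$, for a fixed $R>0$. An end $\Omega$ has {\it bounded width} if $\sup_t\diam(\Omega\cap\partial B_t(o))<\infty$.

\begin{theorem}\label{th:green}
Let $0<p<1$.
\begin{enumerate}
\item[a)] If $\int_\gamma V^{1-p}G^{-p}\,ds=\infty$ for each divergent curve $\gamma$, then $M$ is $L^p$-PP.
\item[b)] If $\int_\Omega(VG)^{-p}<\infty$ for some end $\Omega$, then $M$ is not $L^p$-PP.
\item[c)] If all the ends have bounded width, then $M$ is $L^p$-PP if and only if $\int_\Omega(VG)^{-p}=\infty$ for each end $\Omega$.
\end{enumerate}
\end{theorem}

\begin{proof}
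We use local volume doubling and the Cheng--Yau estimate \cite{CY}: a positive solution of $\CL h=0$ in $B_1(z)$ satisfies $|\nabla\log h|\le C(n,K)$ in $B_{1/2}(z)$. We also use that $G(\cdot,y)$ is the increasing limit of the Dirichlet Green functions of an exhaustion. Hence $\int_MG(\cdot,y)\le1$. Moreover, if $y\notin\overline U$ and $G(\cdot,y)$ is bounded on $\partial U$ by a nonnegative supersolution, then the same bound holds in $U$.

In particular $G$ is bounded outside $B_1(o)$. So, for large $N$, the smooth function $h=\Phi_N(G)$ equals $G$ there. It satisfies $\CL h\le0$ by \eqref{eq:Phi}, and $|\nabla h|\le Ch$ on $M$. Put $W=V^{1-p}h^{-p}$. The functions $V,h,W$ vary by a bounded factor on balls of bounded radius.

\smallskip
a) Suppose that $v$ is an $L^p$-obstruction, and let $X=h\nabla v-v\nabla h$. Then $\div X=h\CL v-v\CL h\ge0$, and $c_0:=\int_B\div X>0$ for some ball $B$. Let $\{x_i\}$ be a maximal $1$-separated subset of $M$, and put $m_i=\int_{B_3(x_i)}v^p$. By doubling, $\sum_im_i<\infty$. The Caccioppoli inequality and Lemmas \ref{lem:mv} and \ref{lem:V}\,a) give
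\begin{equation}\label{eq:X}
\Big(\int_{B_1(x_i)}|X|\Big)^p\le C\Big(h(x_i)V(x_i)\sup_{B_2(x_i)}v\Big)^p\le C\,\frac{m_i}{W(x_i)} .
\end{equation}

Let $d$ be the distance from $\overline B$ in the metric $W^2g$. By assumption this metric is complete, so $d$ is proper; if one prefers, $W$ can first be replaced by a comparable smooth function. The set $I_i=d(B_2(x_i))$ is an interval of length at most $CW(x_i)$.

For $\ell>0$ let $\eta=(1-\dist(\cdot,\{d\le\ell\}))_+$. This function has compact support and equals $1$ on $B$. If $B_1(x_i)$ meets $\{0<\eta<1\}$, then $\ell\in I_i$. Hence
\[
c_0\le\int_M\eta\,\div X\le\int_M|X||\nabla\eta|\le\sum_{i:\,\ell\in I_i}\int_{B_1(x_i)}|X| .
\]
Since $t\mapsto t^p$ is subadditive, \eqref{eq:X} yields
\[
c_0^p\le C\sum_{i:\,\ell\in I_i}\frac{m_i}{W(x_i)} .
\]
Integrating over $0<\ell<\infty$, we get $\infty\le C\sum_im_i$, a contradiction.

\smallskip
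b) Let $y_k\to\infty$ in $\Omega$. A subsequence of $G(\cdot,y_k)/G(o,y_k)$ converges to a positive solution $w$ of $\CL w=0$ on $M$, with $w(o)=1$. By comparison with constants, $w\le m:=\max_{\partial\Omega}w$ outside $\Omega$. As $w$ cannot attain a maximum, $\{w>m\}$ is a nonempty subset of $\Omega$.

Let $r(x)\ge2$. On $\partial B_1(x)$ we have $w\ge c\,w(x)$, and also $G(\cdot,x)\le C/V(x)$, because $\int_MG(\cdot,x)\le1$. By comparison, $G(\cdot,x)\le Cw/(w(x)V(x))$ outside $B_1(x)$. Evaluating at $o$ gives
\[
w(x)\le\frac C{V(x)G(x)} .
\]
Therefore $\Psi(w-m)$ is an $L^p$-obstruction.

\smallskip
c) The condition is necessary by b). For the converse, note that a divergent curve $\gamma$ eventually stays in one end $\Omega$. For each large integer $k$, let $s_k$ be the first subsequent time at which $r=k$, and put $z_k=\gamma(s_k)$. Then $s_{k+1}\ge s_k+1$. Moreover, $\Omega_k=\Omega\cap\{k\le r<k+1\}$ lies in a ball of fixed radius about $z_k$. Consequently
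\[
\int_{\Omega_k}(VG)^{-p}=\int_{\Omega_k}\frac WV\le CW(z_k)\le C\int_{s_k}^{s_k+1}W(\gamma(s))\,ds .
\]
Summing over $k$ shows that a) applies.
\end{proof}

\begin{remark}\label{rem:strict}
The exact threshold is not a function of $\beta(M)$ alone. Let $M=\Sigma\times\hh^2$, where $\Sigma=(\rr\times\mathbb S^1,\,dt^2+e^{-2t}d\vartheta^2)$. Then $V\asymp\min(1,e^{-t})$, so $\beta(M)=1$ and $P(\beta(M))=2/(1+\sqrt5)$.

Let $0<\phi\le1$ be the radial solution of $\Delta\phi=-\phi/4$ on $\hh^2$, and let $a=(\sqrt6-1)/2$. The function $e^{-at}\phi$ solves $\CL w=0$ on $M$, so $G\le C\min(1,e^{-at})$ outside $B_1(o)$. If $p(1+a)\ge1$, then $V^{1-p}G^{-p}\ge c$ there. By Theorem \ref{th:green}\,a), $M$ is $L^p$-PP already for $p\ge2/(1+\sqrt6)$.
\end{remark}

\appendix

\section{A characterization by cut-off functions}\label{app}

E.\,B. Davies' argument, \cite[Appendix B]{BMS}, derives Positivity Preserving from cut-off functions with controlled Laplacian. For $p<1$, a weighted one-sided control is both sufficient and necessary. Completeness is not needed.

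\begin{proposition}
Let $0<p<1$. A Riemannian manifold is $L^p$-PP if and only if the following holds. For each compact set $K$ and each continuous $w>0$ with $\int_Mw^{-p/(1-p)}<\infty$, there is $0\le\vp\in C_c^\infty(M)$ such that $\vp\ge1$ on $K$ and $\CL\vp\le w$ on $M$.
\end{proposition}

\begin{proof}
Assume the condition, and suppose that $v$ is an $L^p$-obstruction. Choose a continuous $0<w_0\in L^p(M)$ and a compact set $K$ with $\int_K\CL v>0$. For $\ve>0$, take $w=\ve(v+w_0)^{p-1}$. The corresponding $\vp$ gives
\[
0<\int_K\CL v\le\int_Mv\,\CL\vp\le\ve\int_M(v+w_0)^p,
\]
which is false for small $\ve$.

Conversely, suppose that the condition fails for some $K$ and $w$. Let $Y=\{f:\ f/w\in C_0(M)\}$, with the norm $\sup|f|/w$. The convex set
\[
\mathcal C=\{\CL\vp+f:\ 0\le\vp\in C_c^\infty(M),\ \vp\ge1\text{ on }K,\ 0\le f\in Y\}
\]
does not meet the open unit ball of $Y$. By the Hahn--Banach and Riesz theorems, there is a Radon measure $\mu\ne0$ with $\int w\,d|\mu|<\infty$ which is bounded below on $\mathcal C$. Scaling $f$ shows that $\mu\ge0$. Adding to $\vp$ large multiples of a nonnegative test function shows that $\CL\mu\ge0$.

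Thus $\Delta\mu$ is a Radon measure, and so $\mu$ has a density $0\le u\in L^1_{loc}(M)$. By H\"older's inequality,
\[
\int_Mu^p\le\Big(\int_Muw\Big)^p\Big(\int_Mw^{-p/(1-p)}\Big)^{1-p}<\infty .
\]
Hence $-u$ violates $L^p$-PP.
\end{proof}

\end{document}
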